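\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_H}
\newcommand{\uhr}{\!\upharpoonright\!}
\renewcommand{\phi}{\varphi}

\title[Few random digits suffice]{Very few random digits suffice for Marstrand's projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly how random a direction with independent digits must be to satisfy Marstrand's projection theorem. Let the $n$th binary digit of its slope be~$1$ with probability $p_n\le 1/2$, where $(p_n)$ is nonincreasing. The conclusion about dimension holds almost surely for every analytic set if and only if $\sum_k\exp(-c2^kp_{2^k})<\infty$ for all $c>0$. The conclusion about positive measure holds if and only if $np_n/\log n\to\infty$. It follows that a direction whose first $n$ digits have Kolmogorov complexity $O(\log^4 n)$ can satisfy both conclusions for every $\Sigma^1_1$ set. We also show that the number of directions needed at a single scale~$\delta$ lies between a multiple and a power of $\log\log(1/\delta)$.
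\end{abstract}

\maketitle

\section{Introduction}

Marstrand's theorem says that a typical projection of a planar set is as large as the dimension of the set allows.

\begin{theorem}[Marstrand~\cite{Marstrand}]\label{thm:marstrand}
Let $B\subseteq\R^2$ be analytic. For almost every direction:
\begin{enumerate}
\item the projection of $B$ has Hausdorff dimension $\min\{1,\dimH B\}$; and
\item if $\dimH B>1$, then the projection of $B$ has positive Lebesgue measure.
\end{enumerate}
\end{theorem}

By symmetry it is enough to consider the directions of the vectors $(1,\theta)$ with $\theta\in[0,1]$. We identify such a direction with its \emph{slope}~$\theta$. Up to a scalar, the projection is then $\pi_\theta(x,y)=x+\theta y$.

Greenberg and Turetsky~\cite{GT} asked how random a direction has to be for these conclusions to hold, concentrating on conclusion~(1). Work of N.~Lutz and Stull~\cite{LutzStull} shows that $2$-randomness is enough when $B$ is $\Sigma^0_2$. In contrast, \cite{GT} gives a $\Pi^0_2$ set for which conclusion~(1) fails in every hyperarithmetic direction. These results concern the strength of the tests that a direction must pass, with Lebesgue measure fixed in the background.

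The other half of the question is how many random bits the direction must contain. Classically, this asks which measures may replace Lebesgue measure in Theorem~\ref{thm:marstrand}. Dimension alone does not decide the matter. Kaufman~\cite{Kaufman} and Ren and Wang~\cite{RenWang} bounded the dimension of the set of exceptional directions, but Kaufman and Mattila~\cite{KaufmanMattila} showed that well-approximable slopes can form an exceptional set of large dimension. On the other hand, small sets of directions can be good. Fiedler and Stull~\cite{FiedlerStull} call a set of directions \emph{universal} for a class if it contains a direction satisfying~(1) for each set in the class, and they found small universal sets for several classes of regular sets; see also Orponen~\cite{Orponen}. Recently Cohen, Shmerkin, Wang and Zakharov~\cite{CSWZ} showed that a mild non-concentration condition on the directions, imposed at every scale, suffices for a theorem of Marstrand type. This gives suitable measures on sets of arbitrarily small positive dimension.

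We show that far less is needed, and we locate the exact boundary for measures with independent digits. Throughout, $\bar p=(p_n)_{n\ge1}$ is a nonincreasing sequence in $(0,1/2]$. We let $\nu_{\bar p}$ be the distribution of $\theta=\sum_n\theta(n)2^{-n}$, where the digits $\theta(n)\in\{0,1\}$ are independent and $\theta(n)=1$ with probability $p_n$. The constant sequence $1/2$ gives Lebesgue measure.

\begin{theorem}\label{thm:main}
Conclusion \textup{(1)} holds $\nu_{\bar p}$-almost everywhere for every analytic set if and only if
\begin{equation}\tag{D}\label{D}
\sum_k\exp(-c\,2^kp_{2^k})<\infty\quad\text{for every }c>0.
\end{equation}
Conclusion \textup{(2)} holds $\nu_{\bar p}$-almost everywhere for every analytic set if and only if
\begin{equation}\tag{M}\label{M}
\lim_{n\to\infty}\frac{np_n}{\log n}=\infty.
\end{equation}
If either condition fails, then for some compact set the corresponding conclusion fails $\nu_{\bar p}$-almost everywhere.
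\end{theorem}

Thus the threshold is $p_n\approx(\log\log n)/n$ for dimension and $p_n\approx(\log n)/n$ for positive measure. Just above the first threshold, only $(\log n)^{1+o(1)}$ of the first $n$ digits are nonzero, and the measure is highly concentrated at almost every scale. By the Borel--Cantelli lemmas, \eqref{D} says exactly that the ratio between the positions of consecutive $1$s tends to~$1$ almost surely. So for these measures, good approximation by dyadic rationals is the only obstruction to conclusion~(1).

Sufficiency is Theorem~\ref{thm:enough}, which also shows that Martin-L\"of randomness for a computable $\nu_{\bar p}$ is enough when $B$ is $\Sigma^0_2$. By~\cite{GT}, this does not extend to $\Pi^0_2$ sets. Necessity is Propositions~\ref{prop:D} and~\ref{prop:M}.

Among all directions, with no assumption of independence, the least complexity compatible with the full theorem is polylogarithmic.

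\begin{theorem}\label{thm:complexity}
There is a slope $\theta$ with $K(\theta\uhr n)=O(\log^4n)$ that satisfies both conclusions for every $\Sigma^1_1$ set. Any slope that satisfies conclusion~\textup{(2)} for every $\Pi^0_1$ set has $K(\theta\uhr n)\ge\log n-O(1)$ when $n$ is a power of~$2$.
\end{theorem}

\begin{proof}
Take $p_n=(\log n)^2/n$ for large $n$. There are countably many $\Sigma^1_1$ sets, so by Theorem~\ref{thm:main} almost every $\theta$ works for all of them. Almost surely $\theta\uhr n$ contains $O(\log^3n)$ many $1$s, and we can describe it by listing their positions. The lower bound is Proposition~\ref{prop:K}.
\end{proof}

The same measure shows that, for large~$C$, the slopes with at most $C\log^3n$ many $1$s among their first $n$ digits, for all $n\ge2$, form a universal set for all analytic sets. This compact set is covered by $\exp(O((\log\log\frac1\delta)^4))$ intervals of length~$\delta$.

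At a single scale $\delta=2^{-n}$, we can determine the number of random bits needed up to a constant factor, again with no restriction on the directions. Let $N_n(F)$ be the number of dyadic intervals of length $2^{-n}$ that meet $F\subseteq\R$. Call a probability measure on $[0,1)^2$ an \emph{$(s,\eps,n)$-measure} if each dyadic square of side $2^{-t}$, $0\le t\le n$, has mass at most $2^{\eps n-st}$.

\begin{theorem}\label{thm:scale}
For $s\in(0,1]$ and $\eps\in(0,1)$ there are $c,C>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] There is a list of at most $(\log n)^C$ slopes such that for every $(s,\eps,n)$-measure $\mu$, all but an $\eps$ fraction of the slopes $\theta$ on the list satisfy
\[
N_n(\pi_\theta E)\ge2^{(s-2\eps)n}\quad\text{for every Borel $E$ with }\mu(E)\ge\eps.
\]
\item[(b)] For every list of at most $c\log n$ slopes, there is an $(s,\eps,n)$-measure whose support $E$ satisfies $N_n(\pi_\theta E)\le2^{(s/2+\eps)n}$ for every $\theta$ on the list.
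\end{enumerate}
\end{theorem}

So the theorem at precision $2^{-n}$ needs $\Theta(\log\log n)$ random bits. With fewer, one cannot even improve on the exponent $s/2$ supplied by two perpendicular directions. We do not determine the best exponents in Theorems~\ref{thm:complexity} and~\ref{thm:scale}(a).

The proof of Theorem~\ref{thm:main} is an $L^q$ version of Kaufman's $L^2$ argument~\cite{Kaufman}, with $q-1$ proportional to $p_n$. It rests on the fact that one digit, flipped at a random position, produces a fixed proportion of cancellation. The use of entropy across scales, and the passage from entropy to variance, follow ideas of Hochman and Shmerkin~\cite{HochmanShmerkin} and Hochman~\cite{Hochman}. Theorem~\ref{thm:scale}(a) has a separate proof, which uses the sampling idea of Alon and Roichman~\cite{AlonRoichman}.

\section{Preliminaries}

See \cite{Mattila} for Hausdorff dimension and \cite{DH} for algorithmic randomness. Logarithms and entropies are in base~$2$ unless a base is shown, and $K$ is prefix-free complexity. The letter $C$ denotes constants that may change from line to line.

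\subsection{Measures and digit sets}

\begin{definition}
An \emph{$s$-measure} is a Borel probability measure $\mu$ on $[0,1)^2$ such that for some $C$, every open ball of radius $\rho$ has mass at most $C\rho^s$.
\end{definition}

Translating and dilating $B$ affects neither conclusion of Theorem~\ref{thm:marstrand}. By Frostman's lemma, if $B$ is analytic and $\dimH B>s>0$, we may therefore assume that a compact subset of $B$ carries an $s$-measure. We write $\pi_\theta\mu$ for the image of $\mu$ under $\pi_\theta$.

\begin{notation}
For a set $A$ of positive integers, $C_A$ is the compact set of sums $\sum_{a\in A}x_a2^{-a}$ with $x_a\in\{0,1\}$.
\end{notation}

\begin{fact}\label{fact:digits}
By the mass distribution principle,
\[
\dimH(C_S\times C_A)\ge\liminf_{t\to\infty}\frac{|S\cap[1,t]|+|A\cap[1,t]|}{t}.
\]
By the Lebesgue density theorem, if $I$ is an interval of length less than $1$ and $2^bF\subseteq\Z+I$ for infinitely many positive integers $b$, then $F$ is null.
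\end{fact}

\subsection{Frequency decomposition}

For $f\colon\R\to\mathbb C$ let $f_b(x)=2^bf(2^bx)$. Fix a computable Schwartz function $\phi$ whose Fourier transform is $1$ on $[-\frac1{16},\frac1{16}]$ and vanishes outside $[-\frac18,\frac18]$. Let $\psi=\phi_1-\phi$. Then $\widehat\psi$ is supported in $\{\frac1{16}\le|\xi|\le\frac14\}$, and every finite measure $\sigma$ satisfies
\begin{equation}\label{eq:LP}
\sigma=\phi*\sigma+\sum_{b\ge0}\psi_b*\sigma
\end{equation}
as distributions. We will repeatedly use the convexity bound
\begin{equation}\label{eq:convex}
\Bigl(\sum_{k<N}x_k\Bigr)^q\le N^{q-1}\sum_{k<N}x_k^q\qquad(x_k\ge0,\ q\ge1).
\end{equation}

\begin{fact}\label{fact:bernstein}
If $g\in L^q$ has Fourier transform supported in $[\xi-\tau,\xi+\tau]$, then
\[
\|g(\cdot-h)-e^{-2\pi i\xi h}g\|_q\le2\pi\tau|h|\,\|g\|_q.
\]
This is Bernstein's inequality applied to $e^{-2\pi i\xi x}g(x)$.
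\end{fact}

\subsection{Integral tests}

Let $\nu$ be a computable measure. A nonnegative lower semicomputable function with finite $\nu$-integral is finite at every Martin-L\"of $\nu$-random point. The probability measures on $[0,1]^2$ form an effectively compact space, and the measure of an effectively open set is uniformly lower semicomputable. See~\cite{Gacs,HoyrupRojas}.

\section{Enough randomness}

\begin{theorem}\label{thm:enough}
Let $B\subseteq\R^2$ be analytic. If \eqref{D} holds, then $\nu_{\bar p}$-almost every slope satisfies conclusion~\textup{(1)} for $B$. If \eqref{M} holds, then $\nu_{\bar p}$-almost every slope satisfies conclusion~\textup{(2)} for $B$. If $\bar p$ is computable and $B$ is $\Sigma^0_2$, then in both statements every Martin-L\"of $\nu_{\bar p}$-random slope will do.
\end{theorem}

Both parts come from one estimate. Expectations over $\theta$ are with respect to $\nu_{\bar p}$.

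\begin{lemma}\label{lem:moment}
For every $\eta>0$ there is $c\in(0,1/4)$ with the following property. Let $\mu$ be an $s$-measure, where $0<s\le2$. For $r\ge1$ put $\kappa=c\min\{p_r,r^{-3/4}\}$ and $q=1+\kappa$. Then for all integers $0\le b\le r$,
\[
\E\,\|\psi_b*\pi_\theta\mu\|_q^q\le C\,2^{\kappa((1-s)b+\eta r)},
\]
where $C$ does not depend on $b$, $r$ or $\bar p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:enough}, assuming Lemma~\ref{lem:moment}]
\setcounter{claim}{0}
Let $\mu$ be an $s$-measure on a compact subset of $B$, and write $\sigma=\pi_\theta\mu$. This is a measure on $[0,2]$.

Suppose first that \eqref{M} holds and $s>1$. Apply the lemma with $r=b$ and $\eta=(s-1)/2$. Since $\kappa b/\log b\to\infty$, we get $\E\|\psi_b*\sigma\|_q\le Cb^{-2}$. By H\"older's inequality,
\begin{equation}\label{eq:test2}
\sum_b\|\psi_b*\sigma\|_{L^1(-1,3)}
\end{equation}
has finite expectation. When this sum is finite, \eqref{eq:LP} shows that $\sigma$ is absolutely continuous, so $\pi_\theta B$ has positive measure.

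Now suppose that \eqref{D} holds and $s\le1$. Fix a small $\eta>0$ and a large $r$. Let $\kappa$ and $q$ be given by the lemma with $\eta/2$ and $2r$ in place of $\eta$ and $r$. Choose $\omega\in[0,1]$ uniformly, and translate the dyadic grid by $\omega$. Let $D_b(x)=2^b\sigma(I)$, where $I$ is the grid interval of length $2^{-b}$ containing $x$.

\begin{claim}
For $0\le b<r$, $\E\|D_{b+1}-D_b\|_q^q\le C2^{\kappa(1-s+\eta)r}$.
\end{claim}

\begin{proof}
Let $w$ be $1$ on $(-\frac12,0]$, $-1$ on $(-1,-\frac12]$, and $0$ elsewhere. On a grid interval $[x,x+2^{-b})$ we have $|D_{b+1}-D_b|=|w_b*\sigma(x)|$. So the average of $\|D_{b+1}-D_b\|_q^q$ over $\omega$ is $\|w_b*\sigma\|_q^q$.

Take a Schwartz function $\chi$ of integral zero with $\chi*\psi=\psi$. Both $w$ and $\chi$ have integral zero, bounded variation and a finite first moment, so $\|w_b*\chi_a\|_1\le C2^{-|a-b|}$. By \eqref{eq:LP},
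\[
\|w_b*\sigma\|_q\le C+C\sum_{a\ge0}2^{-|a-b|}\|\psi_a*\sigma\|_q.
\]
Take $L^q$ norms in $\theta$. For $a\le2r$, the lemma bounds the norm of $\|\psi_a*\sigma\|_q$ by $C2^{\kappa(1-s+\eta)r/q}2^{|a-b|/4}$. For $a>2r$, use $\|\psi_a*\sigma\|_q\le\|\psi_a\|_q\le C2^{a/4}$ and $|a-b|\ge a/2$. Summing gives the claim.
\end{proof}

Let $\beta_r(\theta)$ be the $\sigma$-measure of the set of $x$ such that the open ball of radius $2^{-r-2}$ about $x$ has $\sigma$-measure greater than $2^{1-(s-4\eta)r}$.

\begin{claim}
$\E\,\beta_r\le C2^{-\eta\kappa r}$.
\end{claim}

\begin{proof}
Let $T=2^{(1-s+2\eta)r}$. Say that $b<r$ is a \emph{rise} for $x$ if $D_b(x)\ge T$ and $D_{b+1}(x)\ge2^\eta D_b(x)$. At such a point,
\[
D_{b+1}\le T^{-\kappa}D_{b+1}^q\le CT^{-\kappa}|D_{b+1}-D_b|^q.
\]
The set of these points is a union of grid intervals of length $2^{-b-1}$, so its $\sigma$-measure is the integral of $D_{b+1}$ over it. Choose $x$ according to $\sigma$. By the previous claim, the expected number of rises for $x$ is at most $Cr2^{-\eta\kappa r}$.

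Suppose that $x$ is counted by $\beta_r$. With probability $1/2$ over $\omega$, the ball about $x$ lies in a single grid interval of length $2^{-r}$, and then $D_r(x)>2T2^{2\eta r}$. We have $D_0<T$ and $D_{b+1}\le2D_b$. After the last $b$ with $D_b(x)<T$, each step that is not a rise multiplies the density by less than $2^\eta$. So there are at least $\eta r$ rises. Markov's inequality finishes the proof.
\end{proof}

Let $\Lambda=\{\lceil(1+\eta)^j\rceil:j\ge0\}$. It has boundedly many elements $r$ in each interval $(2^{k-2},2^{k-1}]$, and for these $rp_{2r}\ge2^kp_{2^k}/4$. So by \eqref{D},
\begin{equation}\label{eq:test1}
\sum_{r\in\Lambda}\beta_r(\theta)
\end{equation}
has finite expectation. When this sum is finite, the Borel--Cantelli lemma shows that $\sigma$ has lower local dimension at least $(s-4\eta)/(1+\eta)$ almost everywhere. Hence $\dimH\pi_\theta B$ is at least this number. Letting $\eta\to0$ and $s\to\min\{1,\dimH B\}$ gives the lower bound in conclusion~(1). The upper bound holds for every slope.

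Finally, suppose that $\bar p$ is computable and $B$ is $\Sigma^0_2$. By countable stability we may assume that $B\subseteq[0,1/2]^2$ is $\Pi^0_1$, and we take $s$ and $\eta$ rational. For a large enough integer $C$, the $s$-measures on $B$ with constant $C$ form a nonempty effectively compact set $P$. Let $F(\theta,\mu)$ be either \eqref{eq:test2} or \eqref{eq:test1}. This function is lower semicomputable, so by effective compactness $\inf_{\mu\in P}F(\theta,\mu)$ is too. The infimum has finite expectation, so it is finite at every Martin-L\"of random $\theta$. For such a $\theta$, some $\mu\in P$ has $F(\theta,\mu)<\infty$, which is all that we used.
\end{proof}

We will prove Lemma~\ref{lem:moment} one block of digits at a time, using the following inequality. Without the random shifts, the factor on the right could be as large as $2^{\kappa L}$.

\begin{lemma}\label{lem:block}
For every $\eta\in(0,1/4)$ there are $\tau,c\in(0,1/8)$ and $L_0$ with the following property. Suppose that $L\ge L_0$, $pL\le\eta$, $0<\kappa\le cp$ and $q=1+\kappa$. Let $g_k\in L^q(\R)$, for $0\le k<2^L$, have Fourier transforms supported in $[\xi-\tau,\xi+\tau]$, where $\frac1{16}\le|\xi|\le\frac14$. Let
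\[
h=\sum_{\eta L<t\le L}\eps_t\zeta_t2^{-t},
\]
where the $\eps_t=\pm1$ are fixed, and the $\zeta_t\in\{0,1\}$ are independent and equal $1$ with probability $p$. Then
\[
\E\Bigl\|\sum_kg_k(\cdot-kh)\Bigr\|_q^q\le2^{8\eta\kappa L}\sum_k\|g_k\|_q^q.
\]
\end{lemma}

\begin{proof}
Let $F(h)=\|\sum_kg_k(\cdot-kh)\|_q^q$ and $\Sigma=\sum_k\|g_k\|_q^q$. We may assume that $\Sigma>0$. By \eqref{eq:convex}, $F(h)\le2^{\kappa L}\Sigma$ for every $h$.

Let $S=\sum_k|g_k|$ and $\Sigma'=\int S^q$. We introduce an auxiliary random pair $(x,k)$. Choose $x$ with density $S^q/\Sigma'$, and then choose $k$ with probability $|g_k(x)|/S(x)$. Let $H=H(k\mid x)\le L$. By Jensen's inequality,
\[
\Sigma/\Sigma'=\E\bigl(|g_k(x)|/S(x)\bigr)^\kappa\ge2^{-\kappa H}.
\]
Hence $F(0)\le\Sigma'\le2^{\kappa H}\Sigma$.

Suppose that $H\le4\eta L$. The probability that $h\ne0$ is at most $\eta$, and $2^y\le1+y$ for $y\in[0,1]$. So $\E F(h)\le(1+5\eta\kappa L)\Sigma\le2^{8\eta\kappa L}\Sigma$, as required.

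From now on suppose that $H>4\eta L$. Let $m=\lceil2/\eta\rceil$, and take $L_0\ge m/\eta$. Write $k_t=\lfloor2^{-t}k\rfloor$ and
\[
V_t=4^{-t}\,\E\operatorname{Var}(k\mid x,k_t).
\]
Sums over $t$ will range over $\eta L<t\le L$.

\begin{claim}
$\sum_tV_t\ge4^{-m}L$.
\end{claim}

\begin{proof}
Let $H_t=H(k_t\mid x)$, so that $H-t\le H_t\le L-t$. The sum $\sum_t(H_{t-m}-H_t)$ telescopes to $m$ terms that are each at least $3\eta L$, minus $m$ terms that are each at most $m\le\eta L$. So it is at least $2\eta mL\ge4L$.

Let $\bar k=\E(k\mid x,k_t)$ and $Y=k_{t-m}-\lfloor2^{m-t}\bar k\rfloor$. Then $\E|Y|\le1+2^m\sqrt{V_t}$. Gibbs' inequality, with the distribution $\frac132^{-|y|}$ on $\Z$, gives
\[
H_{t-m}-H_t=H(k_{t-m}\mid x,k_t)\le H(Y)\le\log3+\E|Y|\le3+2^m\sqrt{V_t}.
\]
Thus $\sum_t\sqrt{V_t}\ge2^{-m}L$, and we finish by Cauchy--Schwarz.
\end{proof}

Let $h_t=\eps_t2^{-t}$. Define the unit complex numbers $u=g_k(x)/|g_k(x)|$ and $\chi=e^{-2\pi i\xi kh_t}$, and put
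\[
a_t=1-\E\bigl|\E(u\mid x,k_t)\bigr|,\qquad a_t'=1-\E\bigl|\E(u\chi\mid x,k_t)\bigr|.
\]
These measure the cancellation without and with a flip of digit $t$.

\begin{claim}
$a_t+a'_t\ge V_t/64$.
\end{claim}

\begin{proof}
If $U$ and $U^*$ are independent copies of a unit complex random variable, then $\E|U-U^*|^2=2(1-|\E U|^2)\le4(1-|\E U|)$. Let $k^*$ be a conditionally independent copy of $k$ given $(x,k_t)$, with corresponding values $u^*$ and $\chi^*$. Since $|\chi-\chi^*|\le|u\chi-u^*\chi^*|+|u-u^*|$, we get
\[
\E|\chi-\chi^*|^2\le8(a_t+a'_t).
\]
On the other hand $|k-k^*|<2^t$ and $\frac1{16}\le|\xi|\le\frac14$, so $|\chi-\chi^*|\ge2^{-t}|k-k^*|/4$. Hence $\E|\chi-\chi^*|^2\ge V_t/8$.
\end{proof}

\begin{claim}
$F(0)\le4^{\kappa L}(1-a_t)\Sigma$ and $F(h_t)\le4^{\kappa L}(1-a'_t+30\tau)\Sigma$.
\end{claim}

\begin{proof}
For the first bound,
\[
F(0)\le\int S^{q-1}\Bigl|\sum_kg_k\Bigr|=\Sigma'\,\E\bigl|\E(u\mid x)\bigr|\le(1-a_t)\Sigma'.
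\]

For the second, divide the indices into groups $\Gamma$ according to the value of $k_t$, and let $k_\Gamma=\min\Gamma$. By \eqref{eq:convex} and translation invariance,
\[
F(h_t)\le2^{\kappa L}\sum_\Gamma\Bigl\|\sum_{k\in\Gamma}g_k\bigl(\cdot-(k-k_\Gamma)h_t\bigr)\Bigr\|_q^q.
\]
The remaining shifts have size at most $1$. We replace them by modulations, using Fact~\ref{fact:bernstein}. By \eqref{eq:convex}, the error in the $\ell^q(L^q)$ norm is at most $2\pi\tau(2^{\kappa L}\Sigma)^{1/q}$. The main term satisfies
\[
\sum_\Gamma\Bigl\|\sum_{k\in\Gamma}e^{-2\pi i\xi kh_t}g_k\Bigr\|_q^q
\le\int S^{q-1}\sum_\Gamma\Bigl|\sum_{k\in\Gamma}e^{-2\pi i\xi kh_t}g_k\Bigr|=(1-a'_t)\Sigma'.
\]
Now use $\Sigma'\le2^{\kappa L}\Sigma$, and the inequality $(y+z)^q\le y^q+4z$ for $y,z\in[0,1]$.
\end{proof}

Each event $h=h_t$ has probability at least $p/2$, and $h=0$ has probability at least $1/2\ge\sum_tp/2$. For each $t$, apply each of the two bounds in the last claim on a portion of probability $p/2$. On the remainder, use $F(h)\le4^{\kappa L}\Sigma$. Choosing $30\tau=4^{-m}/128$, we obtain
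\[
\E F(h)\le4^{\kappa L}\Bigl(1-\frac p2\sum_t(a_t+a_t'-30\tau)\Bigr)\Sigma
\le4^{\kappa L}\Bigl(1-\frac{4^{-m}pL}{256}\Bigr)\Sigma.
\]
This is at most $\Sigma$ if $c=4^{-m}/512$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
We assume $\eta<1/4$, and prove the estimate with $8\eta$ in place of $\eta$. Take $\tau$ and $c$ from Lemma~\ref{lem:block}. A smooth partition of unity splits $\psi$ into boundedly many Schwartz functions, each with Fourier support in an interval $[\xi-\tau,\xi+\tau]$ as in that lemma. It suffices to treat one of them, which we again call $\psi$. By enlarging $C$ we may assume that $r$ is large.

Let $p=\min\{p_r,r^{-3/4}\}$, $L=\lfloor\sqrt r\rfloor$ and $J=\lfloor b/L\rfloor$. Then $L\ge L_0$, $pL\le\eta$ and $\kappa r\le r^{1/4}$. Call a position $n$ \emph{active} if $n=jL+t$ with $0\le j<J$ and $\eta L<t\le L$. At such a position $p\le p_n\le1/2$. So we can generate $\theta(n)$ by choosing a digit that is $1$ with probability $(p_n-p)/(1-2p)$, and then flipping it with probability $p$. Condition on everything except these flips.

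Let $\theta_j$ be the slope after the flips at positions up to $jL$ have been carried out; so $\theta_J=\theta$. For a dyadic interval $I\subseteq[0,1)$, let $\mu_I$ be the restriction of $\mu$ to $[0,1)\times I$. Define
\[
\Phi_j=\sum_{|I|=2^{jL-b}}\|\psi_b*\pi_{\theta_j}\mu_I\|_q^q\qquad(0\le j\le J).
\]
If $|I|=2^{-b}$, then $\pi_{\theta_0}\mu_I$ gives mass at most $C2^{-sb}$ to each interval of length $2^{-b}$. So $\|\psi_b*\pi_{\theta_0}\mu_I\|_\infty\le C2^{(1-s)b}$. The $L^1$ norms of these functions have bounded sum, so
\[
\Phi_0\le C2^{\kappa(1-s)b}.
\]
At the other end, \eqref{eq:convex} gives $\|\psi_b*\pi_\theta\mu\|_q^q\le2^{\kappa L}\Phi_J\le2\Phi_J$.

Fix $j<J$ and condition on $\theta_j$. Then $\theta_{j+1}-\theta_j=2^{-jL}h$, where $h$ is as in Lemma~\ref{lem:block}, and $|h|\le2^{1-\eta L}$. Let $I$ have length $2^{jL-b}$ and left endpoint $y_I$, and put $g_I=\psi_b*\pi_{\theta_j}\mu_I$. On $[0,1)\times I$, the maps $\pi_{\theta_{j+1}}$ and $\pi_{\theta_j}+2^{-jL}hy_I$ differ by at most $2^{1-b-\eta L}$. Therefore
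\[
\bigl\|\psi_b*\pi_{\theta_{j+1}}\mu_I-g_I(\cdot-2^{-jL}hy_I)\bigr\|_q\le C2^{\kappa r-\eta L}\|\mu_I\|,
\]
where $\|\mu_I\|$ is the total mass of $\mu_I$. These errors sum to at most $C2^{\kappa r-\eta L}$.

Each interval in the definition of $\Phi_{j+1}$ consists of $2^L$ intervals $I$. Up to a common translation, the $k$th of the functions $g_I$ is shifted by $2^{-b}kh$. After rescaling by $2^b$, this is the situation of Lemma~\ref{lem:block}. By Minkowski's inequality,
\[
(\E\Phi_{j+1})^{1/q}\le2^{8\eta\kappa L/q}(\E\Phi_j)^{1/q}+C2^{\kappa r-\eta L}.
\]
Iterating,
\[
(\E\Phi_J)^{1/q}\le C2^{8\eta\kappa r/q}\bigl(2^{\kappa(1-s)b/q}+r2^{\kappa r-\eta L}\bigr).
\]
The first term in parentheses is at least $2^{-r^{1/4}}$, so for large $r$ it dominates the second.
\end{proof}

\section{Too little randomness}

The first example adapts the construction of Kaufman and Mattila~\cite{KaufmanMattila}.

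\begin{proposition}\label{prop:D}
If \eqref{D} fails, then there is a compact set $B$ with $\dimH B\ge1$ such that $\dimH\pi_\theta B<1$ for $\nu_{\bar p}$-almost every $\theta$.
\end{proposition}

\begin{proof}
Suppose that the series in \eqref{D} diverges for $c$. Fix $m\ge3$ so that $\eps=2^{-m}$ satisfies $12\eps\le c$. The series diverges along some progression $k_j=k_0+jm$. Let $r_j=2^{k_j+1}$, so that $r_{j-1}=\eps r_j$. Put
\[
A=\bigcup_{j\ge1}(\eps r_j,2\eps r_j],\qquad S=\Z_{>0}\setminus\bigcup_{j\ge1}\bigl((1-\eps)r_j,r_j\bigr],
\]
where intervals consist of integers. Each interval missing from $S$ is preceded by an interval of $A$ of the same length. So $B=C_S\times C_A$ has dimension at least $1$, by Fact~\ref{fact:digits}.

Consider the event that the digits of $\theta$ vanish on $((1-3\eps)r_j,r_j]$. These events are independent, and have probability at least $\exp(-12\eps2^{k_j}p_{2^{k_j}})$. So almost surely infinitely many occur.

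Suppose that one occurs, with $r=r_j$, and let $(x,y)\in B$. Then $x$, $y$ and $\theta$ are within $2^{-r}$ of multiples of $2^{-(1-\eps)r}$, $2^{-2\eps r}$ and $2^{-(1-3\eps)r}$, respectively. So $x+\theta y$ is within $3\cdot2^{-r}$ of a multiple of $2^{-(1-\eps)r}$. It follows that $\dimH\pi_\theta B\le1-\eps$.
\end{proof}

Between the two thresholds there are no such long gaps. We exploit instead the many ways of placing the $1$s of $\theta$ against the digits of $y$.

\begin{proposition}\label{prop:M}
If \eqref{M} fails, then there is a compact set $B$ with $\dimH B>1$ such that $\pi_\theta B$ is null for $\nu_{\bar p}$-almost every $\theta$.
\end{proposition}

\begin{proof}
Fix $C$ and a rapidly increasing sequence $(n_j)$ with $n_jp_{n_j}\le C\log n_j$. Fix a small $\eps>0$. While describing stage $j$, we write $n=n_j$ and $\ell=\lfloor n^{1/4}\rfloor$. A \emph{candidate} is a multiple of $\ell$ in $(2n,3n]$.

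Let $S$ consist of all positive integers except $b+1$ and $b+2$, for the candidates $b$ at all stages. Then $S$ has density $1$. We choose $A$ at random. At stage $j$, put all of $(4n_{j-1},\ell^2]$ into $A$, and put in each block $(k\ell,(k+1)\ell]\subseteq(\ell^2,n]$ independently with probability $\eps$. Note that $A$ is disjoint from $(n,4n]$. By Chernoff's bound, $A$ almost surely has positive lower density. Then $B=C_S\times C_A$ has dimension greater than $1$.

Let $O$ be the set of positions in $(n,4n]$ at which $\theta$ has a $1$, and let $T=6C\log n$. By Markov's inequality and independence, almost every $\theta$ has $|O|\le T$ at infinitely many stages. Fix such a $\theta$ and such a stage. Call a candidate $b$ \emph{clear} if $A$ is disjoint from $(b-u,b-u+\ell]$ for every $u\in O$.

\begin{claim}
If $n$ is large, then with probability at least $1-\exp(-n^{1/4})$ over $A$, some candidate is clear.
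\end{claim}

\begin{proof}
There are about $n^{3/4}$ candidates. Discard the $O(T\ell)$ of them for which one of the intervals $(b-u,b-u+\ell]$ meets $[1,\ell^2]$. Whether a remaining candidate is clear depends on at most $2T$ random blocks, and each block is relevant to at most $2T$ candidates. So we can choose $\sqrt n$ candidates with disjoint sets of relevant blocks. Each is clear, independently, with probability at least $(1-\eps)^{2T}$. This is at least $n^{-1/4}$ if $\eps$ is small in terms of $C$.
\end{proof}

\begin{claim}
If $n$ is large and $b$ is clear, then $2^b\pi_\theta B\subseteq\Z+[0,1/2]$.
\end{claim}

\begin{proof}
Let $(x,y)\in B$, with $y=\sum_{a\in A}y_a2^{-a}$. By the choice of $S$, $2^bx\in\Z+[0,1/4]$. Expand $2^b\theta y=\sum_{u,a}\theta(u)y_a2^{b-u-a}$. The terms with $u>4n$ or $a>4n$ total at most $2^{1-n}$. All other terms have $a\le n$, and among them those with $u\le n$ are integers. For $u\in O$, the terms with $a\le b-u$ are integers. The rest have $a>b-u+\ell$, and so total at most $2^{-\ell}$. Finally, $T2^{-\ell}+2^{1-n}\le1/4$.
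\end{proof}

By the Borel--Cantelli lemma and Fubini's theorem, we can fix $A$ of positive lower density so that almost every $\theta$ has clear candidates at infinitely many stages with $|O|\le T$. For these $\theta$, the projection is null by Fact~\ref{fact:digits}.
\end{proof}

The last example applies to all directions. It uses the device from~\cite{GT} of forcing the projections in prescribed directions to lie near a lattice.

\begin{proposition}\label{prop:K}
There is a $\Pi^0_1$ set $B$ with $\dimH B>1$ such that $\pi_\theta B$ is null whenever $K(\theta\uhr2^k)\le k-6$ for infinitely many $k$.
\end{proposition}

\begin{proof}
Let $n=2^k$, where $k\ge6$. At most $n/64$ strings $\rho$ of length $n$ have $K(\rho)\le k-6$, and we can enumerate them. As each appears, assign it its own multiple $b$ of $8$ in $(n/4,n/2]$. Let $B$ be the set of $(x,y)\in[0,1]^2$ such that $2^b(x+(0.\rho)y)$ is within $1/4$ of an integer, for every assigned pair $(\rho,b)$. This set is $\Pi^0_1$.

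Divide any dyadic square of side $2^{-b}$ into $2^{16}$ equal closed squares. In each row, at least $64$ of them satisfy the constraint at $b$ throughout. So $B$ contains a Cantor set that keeps $2^{14}$ subsquares in every $8$ generations, and $\dimH B\ge14/8$. If $\theta\uhr n$ is assigned $b$, then $2^b\pi_\theta B\subseteq\Z+[-1/3,1/3]$. Now apply Fact~\ref{fact:digits}.
\end{proof}

\section{A single scale}

We turn to Theorem~\ref{thm:scale}. The slopes in part~(a) have boundedly many nonzero digits. The position of each is chosen from only $O(\log n)$ possibilities.

\begin{proof}[Proof of Theorem~\ref{thm:scale}(a)]
\refstepcounter{theorem}\setcounter{claim}{0}
Fix a large integer $J$, depending on $\eps$, and then $m\ge2$ with $(\log m)/m\le1/J$. We work in base $M=2^m$. Let $L=\lfloor n/(mJ)\rfloor$ and $N=JL$. For $j<J$, let $I_j=\{jL+2,\dots,(j+1)L-1\}$.

By Hoeffding's inequality and a union bound, there is a list $U_j$ of at most $CJ^2\log n$ elements of $I_j$ such that every character of $\Z/2N\Z$ has the same average over $U_j$ as over $I_j$, up to an error of $1/J$. By Parseval's identity, for all $\alpha,\gamma\colon\Z\to[0,1]$ supported on $[0,N)$,
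\begin{equation}\label{eq:sample}
\Bigl|\E_{u\in U_j}\sum_a\alpha(a)\gamma(a+u)-\E_{u\in I_j}\sum_a\alpha(a)\gamma(a+u)\Bigr|\le N/J.
\end{equation}
Choose $u_j\in U_j$ and $d_j\in\{0,\dots,M^2-1\}$ uniformly and independently. Let
\[
\theta_j=\sum_{k<j}d_kM^{-u_k-1},\qquad\theta=\theta_J.
\]
Note that $|\theta-\theta_j|\le M^{-jL-1}$. Our list consists of the possible outcomes $\theta$, with multiplicity. For large $n$ there are at most $(\log n)^{J+1}$ of them.

Fix an $(s,\eps,n)$-measure $\mu$, and choose $z=(x,y)$ according to $\mu$, independently of $\theta$. For a slope $\lambda$ and integers $a,b\ge0$, partition the square according to the values of $\lfloor M^ay\rfloor$ and $\lfloor M^b\pi_\lambda\rfloor$. Let $R_\lambda(a,b)$ be the cell containing $z$, and define
\begin{align*}
f_\lambda(a,b)&=-\log_M\mu(R_\lambda(a,b)),\\
\alpha_\lambda(a,b)&=\min\{1,\ f_\lambda(a+1,b)-f_\lambda(a,b)\},\\
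\gamma_\lambda(a,b)&=\max\{0,\ 1-f_\lambda(a,b+1)+f_\lambda(a,b)\}.
\end{align*}
The last two lie in $[0,1]$. Informally, $\alpha$ is the information in the next digit of $y$, and $\gamma$ is the unused capacity in the next digit of the projection. We omit the subscript when $\lambda=\theta$.

For the rest of this proof, constants in $O(\cdot)$ are absolute. Write $X\preceq Y$ if $\E\max\{0,X-Y\}=O(1/J)$. By Jensen's inequality, this holds whenever $\E M^{X-Y}=O(m)$.

\begin{claim}\label{clm:basic}
The following hold for fixed slopes $\lambda$ and $\lambda'$.
\begin{enumerate}
\item $f_\lambda(a+1,b)-f_\lambda(a,b)\preceq\alpha_\lambda(a,b)$.
\item If $|\lambda-\lambda'|\le M^{a-b}$, then $f_\lambda(a,b)\preceq f_{\lambda'}(a,b)$.
\item If $b'\ge b$, then $\alpha_\lambda(a,b')\preceq\alpha_\lambda(a,b)$. If $a'\le a$, then $\gamma_\lambda(a',b)\preceq\gamma_\lambda(a,b)$.
\end{enumerate}
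\end{claim}

\begin{proof}
If each cell of a partition $\mathcal P$ meets at most $k$ cells of a partition $\mathcal Q$, then $\E[\mu(\mathcal P(z))/\mu(\mathcal Q(z))]\le k$. This gives (1), with $k=M$, and (2), with $k=3$. For (3), any finite random variables $X,Y,Z$ satisfy $\E[\Pr(X\mid Y)/\Pr(X\mid Y,Z)]\le1$, where the probabilities are evaluated at the observed values. Apply this with $X$ the next digit, $Y$ the coarser cell and $Z$ the finer cell. Truncation preserves $\preceq$.
\end{proof}

\begin{claim}\label{clm:local}
If $b=a+u_j$, then $\alpha(a,b+1)\gamma(a,b)\preceq0$.
\end{claim}

\begin{proof}
Let $T(a,b)$ be the set of $z'=(x',y')$ with $|y'-y|\le M^{-a}$ and $|\pi_\theta(z'-z)|\le3M^{-b}$. It contains $R(a,b)$, and lies in the union of $21$ neighbouring cells. Summing over cells gives $\E[\mu(T(a,b))/\mu(R(a,b))]\le21$. For $0\le t<m$, let
\[
W_t=\{z':2^{-t-1}M^{-a}<|y'-y|\le2^{-t}M^{-a},\ |\pi_\theta(z'-z)|\le M^{-b-1}\}.
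\]

Condition on $z$ and on all choices other than $d_j$. Then $\theta$ is uniform on an arithmetic progression with $M^2$ terms and difference $M^{a-b-1}$. Divide it into runs of $2^tM$ consecutive terms. A point that lies in $W_t$ for one slope in a run lies in $T(a,b)$ for every slope in that run. It lies in $W_t$ for at most $5\cdot2^t$ slopes. So the average of $\mu(W_t)/\mu(T(a,b))$ over each run is at most $5/M$. Consequently
\[
\Theta=M\sum_{t<m}\mu(W_t)/\mu(T(a,b))\quad\text{satisfies}\quad\E\,\Theta\le5m.
\]
Since $R(a,b+1)\subseteq T(a+1,b+1)\cup\bigcup_tW_t$, we have
\[
\mu(R(a,b+1))\le2\max\bigl\{\mu(T(a+1,b+1)),\ \Theta M^{-1}\mu(T(a,b))\bigr\}.
\]
According to which term is larger, either
\[
M^{\alpha(a,b+1)}\le\frac{2\mu(T(a+1,b+1))}{\mu(R(a+1,b+1))}
\quad\text{or}\quad
M^{\gamma(a,b)}\le2(1+\Theta)\frac{\mu(T(a,b))}{\mu(R(a,b))}.
\]
Both right-hand sides are at least $1$, and their base-$M$ logarithms are $\preceq0$.
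\end{proof}

\begin{claim}\label{clm:sum}
$\E\sum_{0\le a<b<N}\alpha(a,b)\gamma(0,b)=O(N^2/J)$.
\end{claim}

\begin{proof}
For $j\le J$ and $a,b\in[0,N)$, let
\[
\alpha_j(a)=\alpha_{\theta_j}(a,a+jL),\qquad\gamma_j(b)=\gamma_{\theta_j}(\max\{0,b-jL\},b),
\]
and extend these functions by zero. They are independent of $u_j$. By Claim~\ref{clm:basic}(2), replacing $\theta_j$ by $\theta$ in their definitions changes them by $O(1/J)$ in mean. So by Claim~\ref{clm:basic}(3), $\alpha_{j+1}(a)\preceq\alpha_j(a)$ and $\gamma_{j+1}(b)\preceq\gamma_j(b)$. As the values lie in $[0,1]$, telescoping gives
\[
\sum_{j<J}\E|\alpha_j(a)-\alpha_{j+1}(a)|=O(1),\qquad\sum_{j<J}\E|\gamma_j(b)-\gamma_{j+1}(b)|=O(1).
\]
For $b=a+u_j$ we also have $\alpha_{j+1}(a)\preceq\alpha(a,b+1)$ and $\gamma_{j+1}(b)\preceq\gamma(a,b)$. By Claim~\ref{clm:local}, $\alpha_{j+1}(a)\gamma_{j+1}(b)\preceq0$, and so
\[
\alpha_j(a)\gamma_j(b)\preceq|\alpha_j(a)-\alpha_{j+1}(a)|+|\gamma_j(b)-\gamma_{j+1}(b)|.
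\]
Summing over $a$ and $j$ gives $\sum_j\E\sum_a\alpha_j(a)\gamma_j(a+u_j)=O(N)$. By \eqref{eq:sample},
\[
\sum_{j<J}\ \sum_{b-a\in I_j}\E\,\alpha_j(a)\gamma_j(b)=O(NL).
\]
If $b-a\in I_j$, then $\alpha(a,b)\gamma(0,b)\preceq\alpha_j(a)\gamma_j(b)$. At most $2JN$ pairs have $b-a$ in none of the $I_j$, and $2JN\le NL$ for large $n$. The claim follows.
\end{proof}

By Claims~\ref{clm:basic}(1) and~\ref{clm:sum}, and telescoping in $a$,
\[
\E\sum_{b<N}\bigl(f(b,b)-f(0,b)\bigr)\gamma(0,b)=O(N^2/J).
\]
The cell $R(b,b)$ is covered by three dyadic squares of side $M^{-b}$, so $f(b,b)\ge sb-\eps n/m-1$. Let
\[
w(b)=\max\{0,\ sb-\eps n/m-1-f(0,b)\}.
\]
Then $w(b)\le f(b,b)-f(0,b)$ and $w(0)=0$. Since $s\le1$, we have $w(b+1)\le w(b)+\gamma(0,b)$. Squaring and summing,
\[
\E\,w(N)^2\le N+2\,\E\sum_{b<N}w(b)\gamma(0,b)=O(N^2/J).
\]
If $J$ is large, then $w(N)>\eps N/2$ has probability at most $\eps^2/2$. So for all but an $\eps$ fraction of the slopes, the set of $z$ with $w(N)>\eps N/2$ has measure at most $\eps/2$. Every other $z$ projects into a dyadic interval of length $M^{-N}\ge2^{-n}$ whose $\pi_\theta\mu$-measure is at most $2^{m(J+1)-(s-3\eps/2)n}$. For large $n$, the projection of a set of measure $\eps$ must meet at least $2^{(s-2\eps)n}$ of these intervals.
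\end{proof}

For part~(b) we use polynomials in the given slopes, as in the examples of Konyagin and \L aba~\cite{KonyaginLaba} for sums of dilates. The additional work is to spread the resulting set evenly across scales, whatever approximate relations the slopes satisfy.

\begin{proof}[Proof of Theorem~\ref{thm:scale}(b)]
\refstepcounter{theorem}\setcounter{claim}{0}
Let the slopes be $\theta_1,\dots,\theta_k$, where $1\le k\le c\log n$. Let $G_d$ be the set of values at $(\theta_1,\dots,\theta_k)$ of integer polynomials of total degree at most $d$, with coefficients of absolute value at most $H_d=2^{d+\lfloor\sqrt n\rfloor}$. Then $G_d+\theta_iG_d\subseteq G_{d+1}$ for each~$i$.

Fix an integer $m$ with $(1+\eps)^m>6(m+1)$. The number of monomials of degree at most $mk$ is at most $R=(3(m+1))^k$, and $R\le n^{1/8}$ if $c$ is small. For large $n$ we have $\log|G_{mk}|\le2R\log|G_0|$. So there is $d<mk$ such that $G=G_d$ and $G'=G_{d+1}$ satisfy
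\[
\log|G'|\le(1+\eps)\log|G|.
\]
Let $u=\lceil(2/s)\log|G|\rceil$, so that $\sqrt n\le u=o(n)$. For $\Gamma\in\{G,G'\}$ and $t\in\Z$, write $\Gamma(t)=\Gamma\cap[-2^{-t},2^{-t}]$. By telescoping, for any $t_0\in\Z$ and $t\ge0$,
\begin{equation}\label{eq:telescope}
|\Gamma|^{\lfloor t/u\rfloor}\le\prod_{l\in\Z}\frac{|\Gamma(lu+t_0)|}{|\Gamma(lu+t_0+t)|}\le|\Gamma|^{\lceil t/u\rceil},
\end{equation}
and every factor is at least $1$.

\begin{claim}\label{clm:GAP}
An interval of length $2^{1-t}$ contains at most $2^{O(R)}|\Gamma(t)|$ points of $\Gamma+\Gamma$. The set $\Gamma(t)$ is covered by $2^{O(R)}|\Gamma(t)|/|\Gamma(t+n)|$ intervals of length $2^{-t-n}$.
\end{claim}

\begin{proof}
Divide the box of coefficients for $\Gamma+\Gamma$ into at most $5^R$ boxes whose sides are at most the coefficient bound for $\Gamma$, and divide the interval in half. Two points from the same box and the same half differ by an element of $\Gamma(t)$. This proves the first statement. For the second, take a maximal $3\cdot2^{-t-n}$-separated subset of $\Gamma(t)$. The translates of $\Gamma(t+n)$ by its elements are disjoint subsets of $(\Gamma+\Gamma)\cap[-2^{1-t},2^{1-t}]$, and the first statement bounds their number.
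\end{proof}

Let $\Lambda=\{l\in\Z:G(lu)\ne G(lu+n)\}$.

\begin{claim}
$R|\Lambda|=o(n)$.
\end{claim}

\begin{proof}
Let $H=H_d$. Suppose that $x_1,\dots,x_{4R}\in G$ are nonzero, with $|x_{j+1}|\le|x_j|/(4H)$. The $H^{4R}$ sums $\sum_jc_jx_j$ with integers $0\le c_j<H$ are distinct. But they are values of at most $(8RH^2+1)^R<H^{4R}$ polynomials, a contradiction. So the numbers $-\log|x|$, for nonzero $x\in G$, are covered by $4R$ intervals of length $O(\sqrt n)$. Each interval accounts for $O(n/u)$ elements of $\Lambda$. Hence $R|\Lambda|=O(R^2\sqrt n)$.
\end{proof}

For $l\in\Lambda$, choose $X_l$ uniformly from $2^{lu}G(lu)\subseteq[-1,1]$, independently. Let $(X'_l)$ be an independent copy. By Claim~\ref{clm:GAP} and \eqref{eq:telescope}, uniformly for $0\le t\le n$,
\[
\Pr\bigl(\max_l|X_l-X'_l|\le2^{-t}\bigr)\le2^{o(n)}|G|^{-\lfloor t/u\rfloor}\le2^{o(n)-st/2}.
\]
Let $X=\sum_l\lambda_lX_l$ and $X'=\sum_l\lambda_lX'_l$, where the $\lambda_l$ are independent and uniform in $[1,2]$. If $\max_l|X_l-X_l'|=\Delta>0$, then the probability over $(\lambda_l)$ that $|X-X'|\le2^{-t}$ is at most $2^{1-t}/\Delta$. Sum over dyadic ranges of $\Delta$, and apply Markov's inequality. We can then fix $(\lambda_l)$ so that
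\[
\Pr(|X-X'|\le2^{-t})\le2^{o(n)-st/2}\qquad(0\le t\le n).
\]
By Markov's inequality again, we can discard at most half of the distribution of $X$ and renormalise, to obtain a measure $\mu_0$ that gives mass at most $2^{o(n)-st/2}$ to every interval of length $2^{-t}$, for $0\le t\le n$.

Each $\pi_{\theta_i}$ maps the support of $\mu_0\times\mu_0$ into $\sum_{l\in\Lambda}\lambda_l2^{lu}G'(lu-1)$. By Claim~\ref{clm:GAP} and \eqref{eq:telescope}, this set is covered by
\[
2^{o(n)}|G'|^{\lceil n/u\rceil}\le2^{(1+\eps)sn/2+o(n)}
\]
intervals of length $2^{-n}$. Finally, the support of $\mu_0\times\mu_0$ has diameter $O(n)$. Translating and shrinking it into $[0,1)^2$ changes our estimates by factors polynomial in $n$, and produces the required measure.
\end{proof}

\end{document}
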